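\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Integral torsion points on algebraic tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Ih's conjecture on integral torsion points, in a torus of any
dimension, for divisors having two ample components which are not isogenous up
to Galois conjugation. Nothing is assumed about the way they meet the compact
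torus. For a single ample component we obtain the conjecture up to a bounded
number of Galois orbits of each order.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a number field, $S$ a finite set of places of $k$ containing the
infinite ones, and $F$ a nonzero Laurent polynomial in $d$ variables over $k$.
A torsion point $\zeta$ of $T=\Gm^d$ is called \emph{integral} if $F(\zeta)$ is
an $S$-unit, that is, a unit at every place not lying above $S$. If the divisor
of $F$ is a union of torsion cosets (translates of subtori by torsion points),
cyclotomic units provide a Zariski dense set of integral points. Ih's
conjecture for tori says that for every other $F$ the integral torsion points
lie in finitely many proper algebraic subgroups; see \cite{BIR,GI,DH}.

For $d=1$ this is a theorem of Baker, Ih and Rumely \cite{BIR}. Their proof
compares the product formula for $F(\zeta)$ with the limits of its local terms.
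At an infinite place the expected limit is
\begin{equation}\label{limit}
\E_\zeta\log|F|\longrightarrow m(F):=\int_{\T^d}\log|F|
\qquad\text{as }\delta(\zeta)\to\infty .
\end{equation}
Here $\T^d$ is the compact torus, $\E_\zeta$ is the average over the generators
of the group $\langle\zeta\rangle$, which form the Galois orbit of $\zeta$ over
$\Q$, and
$$\delta(\zeta)=\min\{\max_i|b_i| \;:\; 0\ne b\in\Z^d,\ \zeta^b=1\}.$$
The difficulty in \eqref{limit} comes from conjugates at which $F$ is very
small. In one variable they are excluded by linear forms in logarithms. In
several variables one meets the problem of bounding a short sum of $n$th roots
of unity from below \cite{Myerson}, where the known general bounds are
exponentially small in $n$.

Dimitrov and Habegger \cite{DH} proved \eqref{limit} for \emph{essentially
atoral} polynomials. This means that the Zariski closure of the zeros on $\T^d$
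is a union of torsion cosets and of subvarieties of codimension at least two.
Ih's conjecture follows when $F$ has a non-torsion factor all of whose
conjugates are of this kind. Their theorem does not apply to a polynomial such
as $x+x^{-1}+y+y^{-1}-1$, which vanishes along a curve of $\T^2$. For arbitrary
$F$, Habegger \cite{Habegger} counted the torsion points close to the zero set.
Dimitrov \cite{Dimitrov} obtained a subexponential lower bound with a bounded
set of exceptions, and deduced that the averages over the whole group
$\mu_N^d$ converge to $m(F)$. These results do not control every Galois orbit.

We prove the conjecture here for a class of divisors defined without reference
to $\T^d$. From now on $d\ge2$. Call an irreducible hypersurface $V\subset T$
over $\Qb$ \emph{ample} if its stabiliser is finite. Equivalently, the Newton
polytope of its equation has dimension $d$. Call $V$ and $W$ \emph{isogenous}
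if there are isogenies $\phi,\psi:T\to T$ and a torsion point $\eta$ such that
$\phi^{-1}(V)$ and $\psi^{-1}(\eta W)$ have a common irreducible component.

\begin{theo}\label{Main1}
Suppose that the divisor of $F$ has two ample components $V,W$ such that no
Galois conjugate of $W$ over $\Q$ is isogenous to $V$. Then, for every $S$, the
integral torsion points lie in finitely many proper algebraic subgroups of $T$.
\end{theo}

For example, outside finitely many proper subgroups the two numbers
$$2\cos2\pi\alpha+2\cos2\pi\beta-1,\qquad 2\cos2\pi\alpha+2\cos2\pi\beta-2
\qquad(\alpha,\beta\in\Q/\Z)$$
are never both $S$-units. With only one component we get the following.

\begin{theo}\label{Main2}
Suppose that the divisor of $F$ has an ample component. There are a finite
union $Z$ of proper algebraic subgroups and a constant $C$ with this property:
for every $N$, the integral points of $\mu_N^d\setminus Z$ whose order is at
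least $N^{1-1/(4d)}$ lie in at most $C$ Galois orbits over $\Q$.
\end{theo}

In particular at most $C$ orbits of each order contain integral points outside
$Z$. For a fixed prime $\ell$, taking $N$ to be a power of $\ell$ shows that only
$O(\log\log X)$ such orbits have $\ell$-power order at most $X$.

The analytic statement behind both theorems is that \eqref{limit} can fail only
through an exponentially small conjugate, and never for two unrelated
polynomials at the same point. Put $\lambda_f=\max(0,-\log|f|)$, and let
$\Lambda_f(\zeta)$ be the largest value of $\lambda_f$ at a generator of
$\langle\zeta\rangle$.

\begin{theo}\label{Main3}
Let $f,g$ be irreducible Laurent polynomials over $\Qb\subset\C$ defining ample
hypersurfaces. Let $\zeta$ be a torsion point of order $n$, and let
$\delta(\zeta)\to\infty$.
\begin{itemize}
\item[(i)] There is a constant $C=C(f)$ such that
$$\frac{\Lambda_f(\zeta)}{\varphi(n)}-o(1)\le m(f)-\E_\zeta\log|f|
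\le C\,\frac{\Lambda_f(\zeta)}{\varphi(n)}+o(1).$$
\item[(ii)] If the two hypersurfaces are not isogenous, then
$$\min\bigl(\,|m(f)-\E_\zeta\log|f||,\ |m(g)-\E_\zeta\log|g||\,\bigr)\to0 .$$
\end{itemize}
\end{theo}

These theorems fall short of the full conjecture. We do not know how to remove
the exceptional orbits in Theorem \ref{Main2}, so the case of a general
irreducible divisor remains open, and so does \eqref{limit}.

Three ideas in the proof come from earlier work. Passing to a product of tori,
so that several close approximations to a hypersurface become one approximation
to a subvariety of higher codimension, is Dimitrov's idea \cite{Dimitrov}. In
codimension two we restrict to a one-parameter torsion coset and apply a
theorem of Bombieri, Masser and Zannier \cite{BMZ}, as Dimitrov and Habegger do
in \cite{DH}. Applying o-minimal counting to small sums of roots of unity is due
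to Habegger \cite{Habegger}. What we add is the reduction of \eqref{limit} to a
bounded number of conjugates, however slowly $\delta(\zeta)$ grows with the
order, and the comparison of two components by means of these conjugates.

\subsection*{Conventions and outline}
A sequence of torsion points is \emph{strict} if $\delta$ tends to infinity
along it; the orders then tend to infinity as well. We omit the index of such a
sequence. We write $\e(\theta)=(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_d})$,
and $|\cdot|$ for the maximum norm on $\R^d$. The letters $c,C$ denote positive
constants which may change from line to line and never depend on the torsion
point.

Section 1 collects the results that we quote. In Section 2 we show that only
extremely small conjugates can obstruct \eqref{limit}. In Section 3 we show
that such conjugates repel each other, and deduce the three theorems. Section 4
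gives examples. The proof of one resultant estimate is left to the appendix.

\section{Review of torsion points and analytic inequalities}

\subsection{Equidistribution}\label{equi}

By Laurent's theorem \cite{Laurent}, the torsion points of a proper subvariety
of $T$ lie in finitely many proper algebraic subgroups. So a nonzero polynomial
vanishes at no conjugate of $\zeta$ once $\delta(\zeta)$ is large.

Along a strict sequence, the Galois orbits over a number field equidistribute
at each of its places. The limit is the Haar measure of $\T^d$ at an infinite
place, and the Dirac mass at the Gauss point at a finite place
\cite{Bilu,CL,Yuan}.

At a finite place $v$, Tate and Voloch \cite{TV} proved that the nonzero values
of $|f|_v$ at torsion points have a positive lower bound. So $\log|f|_v$ may be
replaced by a continuous truncation. Writing $O_k(\zeta)$ for the orbit over
$k$, and $\|f\|_v$ for the largest absolute value of a coefficient of a nonzero
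$f\in k[x^{\pm1}]$, we get along every strict sequence:
\begin{equation}\label{finite}
\frac1{|O_k(\zeta)|}\sum_{\xi\in O_k(\zeta)}\log|f(\xi)|_v
\longrightarrow\log\|f\|_v .
\end{equation}

At an infinite place we use the following case of \cite[Theorem 1.1]{DH}.

\begin{theo}[Dimitrov--Habegger]\label{DHthm}
Let $h$ be a nonzero Laurent polynomial over $\Qb$ whose zeros on $\T^d$ lie in
a subvariety of codimension at least two. Then $\E_\zeta\log|h|\to m(h)$ along
every strict sequence.
\end{theo}

Subtract from this the limit given by equidistribution for the continuous
function $\max(\log|h|,-A)$. We find
$\E_\zeta(\lambda_h-A)^+\to\int(\lambda_h-A)^+$ for each $A>0$. Since
$\lambda_h$ is integrable and $u\one_{u>A}\le2(u-A/2)^+$, it follows that
\begin{equation}\label{ui}
\lim_{A\to\infty}\ \limsup_\zeta\
\E_\zeta\bigl[\lambda_h\one_{\lambda_h>A}\bigr]=0 .
\end{equation}

\subsection{Subanalytic sets}

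The structure $\R_{\rm an}$ is o-minimal and polynomially bounded \cite{vdD}.
In particular, the members of a definable family of subsets of $\R$ have a
bounded number of connected components.

We use \L ojasiewicz's inequality in this form \cite[Theorem 6.4]{BM}: if $u,w$
are continuous subanalytic functions on a compact subanalytic set, and $w$
vanishes wherever $u$ does, then $|u|\ge c|w|^C$.

We also use the Tur\'an--Nazarov inequality \cite{Nazarov}. If
$p(t)=\sum_{j=1}^rc_je^{i\omega_jt}$ with real $\omega_j$, and
$J\subset[0,1]$ has measure $|J|>0$, then
\begin{equation}\label{TN}
\sup_{[0,1]}|p|\le(C/|J|)^{r-1}\sup_J|p|
\end{equation}
with an absolute constant $C$.

For $X\subset\R^d$ let $X^{\rm alg}$ be the union of the connected
semialgebraic subsets of $X$ of positive dimension. The next statement is
\cite[Theorem 2]{Habegger}, restricted to rational points with a given
denominator. The distance to the empty set is infinite.

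\begin{theo}[Habegger]\label{count}
Let $X\subset[0,1]^d$ be closed and definable in $\R_{\rm an}$, and let
$\varepsilon>0$. There are $C$ and $\vartheta\in(0,1]$ such that, for all
$n\ge1$ and all $L\ge1/\vartheta$, at most $Cn^\varepsilon$ points
$\theta\in[0,1]^d\cap\frac1n\Z^d$ satisfy both
$$\dist(\theta,X)<n^{-L}\quad\text{and}\quad
\dist(\theta,X^{\rm alg})\ge n^{-\vartheta L}.$$
\end{theo}

\section{Approximation of the Mahler measure along Galois orbits}

In this section $f$ is irreducible over $\Qb$ and defines an ample hypersurface
$V$. We put $\lambda=\lambda_f$ and fix $\gamma\in(0,1)$. The point $\zeta$
runs through a strict sequence, and $n$ is its order. We may assume that $f$
vanishes at no conjugate of $\zeta$. Our aim is the following result.

\begin{prop}\label{approx}
We have
$$\lim_{A\to\infty}\ \limsup_\zeta\
\E_\zeta\bigl[\lambda\one_{A<\lambda\le n^\gamma}\bigr]=0 .$$
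\end{prop}

\begin{cor}\label{riemann}
For each $\zeta$ let $O$ be a set of at least $c\,\varphi(n)$ generators of
$\langle\zeta\rangle$ on which $\lambda\le n^\gamma$. If the sets $O$
equidistribute in $\T^d$, the average of $\log|f|$ over $O$ tends to $m(f)$.
\end{cor}

\begin{proof}
The average of $\max(\log|f|,-A)$ over $O$ tends to its integral. It differs
from the average of $\log|f|$ by at most
$c^{-1}\E_\zeta[\lambda\one_{A<\lambda\le n^\gamma}]$. Let $A\to\infty$.
\end{proof}

\subsection{Cosets in the hypersurface}

Both of our estimates degenerate near the cosets contained in $V$. We first
confine these to codimension two, where \eqref{ui} applies. Write
$f=\sum_{v\in\Sigma}c_vx^v$ with all $c_v\ne0$, and put
$$f_I=\sum_{v\in I}c_vx^v,\qquad
f^\sharp=\prod_{\emptyset\ne I\subsetneq\Sigma}f_I .$$
If $f$ divided one of these $f_I$, comparing Newton polytopes would show the
quotient to be constant, which is impossible. So $f$ and $f^\sharp$ are
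coprime. Let $h$ be the Laurent polynomial over $\Qb$ which equals
$|f|^2+|f^\sharp|^2$ on $\T^d$. It satisfies the hypothesis of Theorem
\ref{DHthm}, and hence \eqref{ui}. Finally put
$$X=\{\theta\in[0,1]^d: f(\e(\theta))=0\}.$$

\begin{lem}\label{cosets}
Let $x\in\T^d$. Then $h(x)=0$ in each of the following cases:
\begin{itemize}
\item[(i)] there is $a\in\R^d\setminus\{0\}$ with $f(x\,\e(ta))=0$ for all
$t\in\R$;
\item[(ii)] $x=\e(\theta)$ with $\theta\in X^{\rm alg}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Partition $\Sigma$ according to the value of $\langle v,a\rangle$. Since
$V$ is ample there are at least two classes. By linear independence of
exponentials, $f_I(x)=0$ for each class $I$. Hence $f(x)=f^\sharp(x)=0$.

(ii) The point $\theta$ is in the closure of an arc contained in $X$ and in an
irreducible algebraic curve $\Gamma\subset\C^d$. Then $\theta\in\Gamma$, and
$f\circ\e$ vanishes on all of $\Gamma$. By Ax's theorem \cite{Ax}, the Zariski
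closure of $\e(\Gamma)$ is a coset of a subtorus of positive dimension. This
coset lies in $V$ and contains $x$, so (i) applies.
\end{proof}

\subsection{Large values of $\lambda$}

\begin{lem}\label{large}
There is a constant $C_0$ such that
$\E_\zeta[\lambda\one_{C_0\log n<\lambda\le n^\gamma}]\to0$.
\end{lem}

\begin{proof}
If $X$ is empty then $\lambda$ is bounded. Otherwise \L ojasiewicz's inequality
gives $\kappa\in(0,1]$ with $\dist(\theta,X)\le C|f(\e(\theta))|^\kappa$ on
$[0,1]^d$. Apply Theorem \ref{count} with $\varepsilon=(1-\gamma)/2$ to each of
the values $L=2^j/\vartheta\le n$, $j\ge0$. Let $B_n$ be the union of the sets
of points that it counts. Then $|B_n|\le Cn^\varepsilon\log n$, so the
generators in $\e(B_n)$ contribute at most $n^\gamma|B_n|/\varphi(n)=o(1)$.

Put $C_0=2/(\kappa\vartheta)$. Let $\xi=\e(\theta)$ be a generator with
$\theta\in[0,1)^d\setminus B_n$ and $C_0\log n<\lambda(\xi)\le n^\gamma$. Take
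the largest $L=2^j/\vartheta$ such that $L\log n\le\kappa\lambda(\xi)/2$. For
large $n$ we have
$$j\ge0,\qquad L\le n,\qquad L\log n>\kappa\lambda(\xi)/4,\qquad
\dist(\theta,X)<n^{-L}.$$
As $\theta\notin B_n$, it is within $n^{-\vartheta L}$ of $X^{\rm alg}$. The
function $h\circ\e$ is Lipschitz and vanishes on $X^{\rm alg}$ by Lemma
\ref{cosets}. Thus $h(\xi)\le C\exp(-\vartheta\kappa\lambda(\xi)/4)$, and
$\lambda_h(\xi)\ge\vartheta\kappa\lambda(\xi)/8$ for large $n$. The
contribution of these generators is therefore at most
$$\frac8{\vartheta\kappa}\,
\E_\zeta\bigl[\lambda_h\one_{\lambda_h>\frac14\log n}\bigr],$$
which tends to zero by \eqref{ui}.
\end{proof}

\subsection{Moderate values of $\lambda$}

The discrepancy of the orbit may be much larger than $1/\log n$, so it cannot
be used directly. We cover the orbit instead by segments on each of which it is
finely distributed.

\begin{lem}\label{segment}
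Let $x\in\T^d$ and $a\in\R^d$ with $1\le|a|\le2$. Put $p(t)=f(x\,\e(ta))$ and
$\|p\|=\sup_{[0,1]}|p|$. With constants independent of $x$ and $a$:
\begin{itemize}
\item[(i)] $\|p\|\ge c\,h(x\,\e(t_0a))^C$ for every $t_0\in[0,1]$;
\item[(ii)] for $u\ge0$, the set $\{t\in[0,1]:|p(t)|<e^{-u}\|p\|\}$ is a union
of at most $C$ intervals, of total length at most $Ce^{-cu}$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the real analytic function
$$(y,a,t_0)\longmapsto\int_0^1|f(y\,\e((t-t_0)a))|^2\,dt$$
on $\T^d\times\{1\le|a|\le2\}\times[0,1]$. Wherever it vanishes, $h(y)=0$ by
Lemma \ref{cosets}(i). \L ojasiewicz's inequality at $y=x\,\e(t_0a)$ gives (i).
The sets in (ii) belong to a family definable in $\R_{\rm an}$, which bounds
the number of intervals. Their length is bounded by \eqref{TN}.
\end{proof}

\begin{lem}\label{moderate}
For every $C_0$ we have
$\displaystyle\lim_{A\to\infty}\limsup_\zeta
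\E_\zeta[\lambda\one_{A<\lambda\le C_0\log n}]=0$.
\end{lem}

\begin{proof}
For large $n$ the pigeonhole principle gives an integer $j$ such that
$\zeta^j=\e(b)$ with $0<|b|\le2n^{-1/d}$. Put $M=\lceil1/|b|\rceil$ and $a=Mb$.
Then $M\ge n^{1/d}/2$ and $1\le|a|\le2$. For $s\in\Z/n\Z$ put
$$I_s=\{l\in\Z:\ 0\le l<M,\ \gcd(s+lj,n)=1\},\qquad
\xi_{s,l}=\zeta^{s+lj}=\zeta^s\e\bigl(\tfrac lMa\bigr).$$
Each generator of $\langle\zeta\rangle$ occurs exactly $M$ times among the
$\xi_{s,l}$ with $l\in I_s$. So $\E_\zeta$ is the uniform average over these
pairs $(s,l)$.

Suppose that $I_s$ is nonempty. A prime $q$ dividing both $n$ and $j$ then
imposes no condition on $l$, while any other prime factor $q$ of $n$ excludes
one class modulo $q$. By inclusion--exclusion, for every interval
$J\subset[0,1]$,
$$|\{l\in I_s:l/M\in J\}|=\rho M|J|+O(2^{\omega(n)}),\qquad
\rho=\prod_{q\mid n,\ q\nmid j}\Bigl(1-\frac1q\Bigr)\ge\frac{\varphi(n)}n,$$
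where $\omega(n)$ is the number of prime factors of $n$. Both $2^{\omega(n)}$
and $n/\varphi(n)$ are $n^{o(1)}$. So for large $n$ the proportion of
$l\in I_s$ with $l/M\in J$ is at most $2|J|+Cn^{-1/(2d)}$.

Put $p_s(t)=f(\zeta^s\e(ta))$ and
$$u_{s,l}=\min\Bigl(\log\frac{\|p_s\|}{|p_s(l/M)|},\ C_0\log n\Bigr).$$
By Lemma \ref{segment}(ii), the proportion of $l\in I_s$ with $u_{s,l}>u$ is at
most $Ce^{-cu}+Cn^{-1/(2d)}$, and it is zero for $u\ge C_0\log n$. Integrating
in $u$ gives, uniformly in $s$,
\begin{equation}\label{tail}
\frac1{|I_s|}\sum_{l\in I_s}u_{s,l}\one_{u_{s,l}>A/2}
\le C(1+A)e^{-cA}+Cn^{-1/(2d)}\log n .
\end{equation}

Now let $\xi=\xi_{s,l}$ satisfy $A<\lambda(\xi)\le C_0\log n$. Since
$$\lambda(\xi)=\log\frac1{\|p_s\|}+\log\frac{\|p_s\|}{|p_s(l/M)|},$$
one of the two terms is at least $\lambda(\xi)/2$. If it is the second, then
$u_{s,l}\ge\lambda(\xi)/2>A/2$. If it is the first, Lemma \ref{segment}(i) gives
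$\lambda(\xi)\le C(1+\lambda_h(\xi))$. For $A$ large this implies
$\lambda_h(\xi)\ge c\lambda(\xi)>cA$. Together with \eqref{tail} we obtain
$$\E_\zeta\bigl[\lambda\one_{A<\lambda\le C_0\log n}\bigr]
\le C(1+A)e^{-cA}+Cn^{-1/(2d)}\log n
+C\,\E_\zeta\bigl[\lambda_h\one_{\lambda_h>cA}\bigr],$$
and we conclude by \eqref{ui}.
\end{proof}

Lemmas \ref{large} and \ref{moderate} together prove Proposition \ref{approx}.

\section{Proof of the main theorems}

From now on $\gamma=1-1/(8d)$. A torsion point $\xi$ of order $n$ is called
\emph{$f$-small} if $\lambda_f(\xi)>n^\gamma$. A union of subgroups which
contains one generator of a cyclic group contains all of them, a fact we use
without further comment.

\subsection{Pairs of small values}

The proof of the following estimate is given in Appendix \ref{resultant}.

\begin{prop}\label{coprime}
Let $P,Q$ be nonzero coprime Laurent polynomials in $r\ge2$ variables over
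$\Qb$. There are constants $B,C$ such that, for all $N\ge2$ and all
$\xi\in\mu_N^r$ with $\delta(\xi)>B$,
$$\max(|P(\xi)|,|Q(\xi)|)\ge\exp(-CN^{1-1/r}\log N).$$
\end{prop}

We apply it on $T\times T$ and on its torsion cosets.

\begin{prop}\label{pairs}
Let $f,g$ be irreducible and define ample hypersurfaces $V,W$, possibly equal.
There are a finite union $Z$ of proper algebraic subgroups of $T$, a constant
$C$, and a finite set $\mathcal Y$ of torsion cosets of $T\times T$, each with
finite fibres over both factors, such that the following holds. If $N\ge2$ and
$\xi,\xi'\in\mu_N^d\setminus Z$ satisfy
\begin{equation}\label{both}
\max(|f(\xi)|,|g(\xi')|)<\exp(-CN^{1-1/(2d)}\log N),
\end{equation}
then $(\xi,\xi')$ lies on a member of $\mathcal Y$. If $V$ and $W$ are not
isogenous, $\mathcal Y$ can be taken empty.
\end{prop}

\begin{proof}
We prove the statement for the pairs $(\xi,\xi')$ lying on a given torsion coset
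$Y$, by induction on $r=\dim Y$. The proposition is the case $Y=T\times T$.

If one of the two projections of $Y$ is not surjective, its image is contained
in a proper algebraic subgroup, which we take as $Z$. This covers $r<d$.
Otherwise write
$$Y=\{(\eta_1\phi(y),\eta_2\psi(y)):y\in\Gm^r\},$$
where $\eta_1,\eta_2$ are torsion points, $\phi$ and $\psi$ are surjective
homomorphisms, and $(\phi,\psi)$ is injective. The polynomials
$P(y)=f(\eta_1\phi(y))$ and $Q(y)=g(\eta_2\psi(y))$ are nonzero.

Suppose that they are coprime. The parameter $y$ of $(\xi,\xi')$ has order
dividing a fixed multiple of $N$, and $r\le2d$. For $C$ large enough,
\eqref{both} and Proposition \ref{coprime} force $\delta(y)\le B$. So
$(\xi,\xi')$ lies on one of finitely many torsion cosets of dimension $r-1$,
and the induction hypothesis applies.

Suppose instead that the zero sets of $P$ and $Q$ have a common component $U$.
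Let $H$ be the identity component of $\ker\phi$. As a component of
$\phi^{-1}(\eta_1^{-1}V)$, the variety $U$ is stable under $H$. As a component
of $\psi^{-1}(\eta_2^{-1}W)$, it is mapped by $\psi$ onto $\eta_2^{-1}W$. Thus
the connected group $\psi(H)$ stabilises $W$, and it is trivial because $W$ is
ample. Since $(\phi,\psi)$ is injective, $H$ is trivial. Hence $r=d$, and
$\phi,\psi$ are isogenies. We take $\mathcal Y=\{Y\}$. After translating $y$ by
a torsion point we may assume $\eta_1=1$, so this case occurs only if $V$ and
$W$ are isogenous.
\end{proof}

\begin{cor}\label{few}
For $f,g$ as above there are a finite union $Z$ of proper algebraic subgroups
and a constant $C$ such that:
\begin{itemize}
\item[(i)] for every $N$, at most $C$ points of $\mu_N^d\setminus Z$ are
$f$-small and have order at least $N^{1-1/(4d)}$;
\item[(ii)] if $V$ and $W$ are not isogenous, an $f$-small point and a
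$g$-small point, both outside $Z$, never have the same order.
\end{itemize}
\end{cor}

\begin{proof}
A point as in (i) has $\lambda_f>N^{\gamma(1-1/(4d))}\ge N^{1-3/(8d)}$. This
exceeds $CN^{1-1/(2d)}\log N$ once $N$ is larger than some $N_0$. Enlarge $Z$
so that it contains all points of order at most $N_0$. Apply Proposition
\ref{pairs} to the pair $(f,f)$ and fix one point $\xi$ as in (i). Every other
such point lies in the fibre over $\xi$ of a member of $\mathcal Y$, and these
fibres have bounded cardinality. This proves (i). For (ii), apply the
proposition to $(f,g)$, with $N$ the common order.
\end{proof}

\subsection{Proof of Theorem \ref{Main3}}

Let $D$ be the set of $f$-small generators of $\langle\zeta\rangle$. When
$\delta(\zeta)$ is large we have $\zeta\notin Z$, so $|D|\le C$ by Corollary
\ref{few}(i). The remaining generators therefore still equidistribute, and
Corollary \ref{riemann} gives
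$$m(f)-\E_\zeta\log|f|=\frac1{\varphi(n)}\sum_{\xi\in D}\lambda_f(\xi)+o(1).$$
The sum lies between $\Lambda_f(\zeta)-n^\gamma$ and $C\Lambda_f(\zeta)$, which
proves (i). In the situation of (ii), Corollary \ref{few}(ii) shows that $D$ is
empty for at least one of $f$ and $g$. \qed

\subsection{Integral points}

We may enlarge $k$ and $S$, since this only adds integral points. So we assume
that the irreducible factors of $F$ over $\Qb$ have coefficients in $k$, and
that the nonzero coefficients of $F$ and of these factors are $S$-units. If
$\zeta$ is integral, then $f(\zeta)$ is an $S$-unit for each factor $f$. For an
embedding $\tau:k\to\C$ we write $f^\tau$ for the conjugate polynomial.

\begin{prop}\label{integral}
Let $f$ be an irreducible factor of $F$ defining an ample hypersurface. If
$\zeta$ is integral and $\delta(\zeta)$ is large enough, then some generator of
$\langle\zeta\rangle$ is $f^\tau$-small for some $\tau$.
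\end{prop}

\begin{proof}
Otherwise there is a strict sequence of integral points none of whose
conjugates is $f^\tau$-small, for any $\tau$. The product of the $f(\xi)$ over
$\xi\in O_k(\zeta)$ is an $S$-unit of $k$. With $n_v$ the local degrees, the
product formula reads
\begin{equation}\label{product}
\sum_{v\in S}\frac{n_v}{|O_k(\zeta)|}\sum_{\xi\in O_k(\zeta)}\log|f(\xi)|_v=0 .
\end{equation}
Let $v$ be an infinite place given by $\tau$, and extend $\tau$ to $\Qb$. The
set $\tau(O_k(\zeta))$ consists of at least $\varphi(n)/[k:\Q]$ generators of
$\langle\zeta\rangle$, and it equidistributes. By Corollary \ref{riemann} the
average at $v$ tends to $m(f^\tau)$. At the finite places of $S$ we have
\eqref{finite}, and $\|f\|_v=1$ outside $S$. Passing to the limit in
\eqref{product} gives
$$\sum_\tau m(f^\tau)+\sum_{v\nmid\infty}n_v\log\|f\|_v=0 .$$
By Gauss's lemma the left side equals $m(f_0)$, where $f_0$ is a primitive
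integer polynomial proportional to $\prod_\tau f^\tau$. An integer polynomial
with $m(f_0)=0$ is, up to sign, a product of a monomial and of cyclotomic
polynomials evaluated at monomials \cite{Boyd}. So the components of its zero
set are torsion cosets. As $d\ge2$ none of them is ample, a contradiction.
\end{proof}

\subsection{Conclusion}

The torsion points with $\delta(\zeta)$ below a given bound lie in finitely many
proper algebraic subgroups. So the conclusion of Proposition \ref{integral}
holds outside such a union.

\begin{proof}[Proof of Theorem \ref{Main2}]
Let $f$ define an ample component. Let $Z$ contain the subgroups just mentioned
and those given by Corollary \ref{few} for each $f^\tau$. Every orbit to be
counted contains a point which is $f^\tau$-small for some $\tau$. By Corollary
\ref{few}(i) there are at most $C[k:\Q]$ such points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
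Let $f,g$ define $V,W$. Being isogenous is preserved by automorphisms of $\Qb$,
so no conjugate of $V$ is isogenous to a conjugate of $W$. Suppose that $\zeta$
is integral and that $\delta(\zeta)$ is large. By Proposition \ref{integral},
$\langle\zeta\rangle$ has an $f^\tau$-small generator and a $g^{\tau'}$-small
generator, for some $\tau,\tau'$. These have the same order. By Corollary
\ref{few}(ii), applied to the finitely many pairs $(f^\tau,g^{\tau'})$, the
point $\zeta$ lies in a fixed finite union of proper algebraic subgroups.
\end{proof}

\section{Remarks and examples}

\subsection{The hypotheses}

An irreducible hypersurface is the preimage of one with finite stabiliser in
the quotient of $T$ by its connected stabiliser. If this quotient has dimension
one, the hypersurface is a coset, and \cite{BIR} applies unless it is a torsion
coset. Otherwise Theorem \ref{Main2} applies in the quotient. In the same way,
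Theorem \ref{Main1} extends to two components having the same connected
stabiliser.

Some hypothesis like the one on isogenies is needed for the second component to
carry information. If $f$ has rational coefficients and $\zeta$ has odd order,
then $f(\zeta^2)$ is a conjugate of $f(\zeta)$. Over $\Q$, the polynomials
$f(x)$ and $f(x)f(x^2)$ thus have the same integral points of odd order.

\subsection{Sums of two cosines}

Put $t=x+x^{-1}+y+y^{-1}$.

\begin{cor}
Let $a,b\in\Qb\setminus\{0,\pm4\}$, and suppose that $b'/a$ is not a root of
unity for any conjugate $b'$ of $b$. Then, for every $S$, the torsion points
$\zeta\in\Gm^2$ for which $t(\zeta)-a$ and $t(\zeta)-b$ are both $S$-units lie
in finitely many proper algebraic subgroups.
\end{cor}

\begin{proof}
The critical values of $t$ are $0$ and $\pm4$, so the curve $t(x^n,y^n)=a$ is
smooth for every $n\ge1$. The polynomials $x^{\pm n}+y^{\pm n}$ attached to the
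edges of its Newton polygon have simple roots. Hence its closure in the
corresponding toric surface is smooth too. This closure is an ample divisor, so
it is connected, and thus irreducible. Every isogeny is a factor of some power
map. It follows that the pullback of $t-a$ by any isogeny is irreducible, and
the same holds for $t-b'$ and its translates.

If the curves $t=a$ and $t=b'$ were isogenous, a pullback of $t-a$ would
therefore equal a pullback of a torsion translate of $t-b'$, up to a scalar and
a monomial. Each has five terms, four at the vertices of a parallelogram and
one at its centre. The coefficients at the vertices are roots of unity, so
$b'/a$ would be one as well. Theorem \ref{Main1} now applies.
\end{proof}

If $a$ is real and $0<|a|<4$, then $t-a$ changes sign on $\T^2$. Its zeros
there are Zariski dense in the curve $t=a$, so it is not essentially atoral.
The choice $a=1$, $b=2$ is the example of the introduction, and the theorem of
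\cite{DH} applies to neither factor.

\appendix

\section{Two coprime polynomials at a torsion point}\label{resultant}

\subsection{The theorem of Bombieri, Masser and Zannier}

The following is \cite[Theorem 1.6]{BMZ}. It extends a theorem of Bombieri and
Zannier which answered a conjecture of Schinzel.

\begin{theo}\label{BMZthm}
Let $P,Q$ be coprime polynomials in $r\ge2$ variables over $\Qb$. There is a
constant $B$ with the following property. Let $\eta\in\Gm^r$ be a torsion point,
$a\in\Z^r$ and $z\in\C^*$. If
$\eta z^a=(\eta_1z^{a_1},\dots,\eta_rz^{a_r})$ is a common zero of $P$ and $Q$,
then $(\eta z^a)^b=1$ for some $b\in\Z^r$ with $0<|b|\le B$.
\end{theo}

\subsection{Proof of Proposition \ref{coprime}}

After multiplying by scalars and monomials, we may assume that $P,Q$ are coprime
polynomials over the ring of integers of a number field $k$. Take $B\ge1$ from
Theorem \ref{BMZthm}. Let $\xi$ have order $n\le N$ and $\delta(\xi)>B$. Then
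$n\ge2$, and $\xi$ is not a common zero of $P$ and $Q$.

\subsubsection*{A torsion curve through $\xi$}
The lattice $\{b\in\Z^r:\xi^b=1\}$ has index $n$. By Minkowski's second theorem
it contains $r-1$ independent vectors whose lengths have product at most
$Cn^{1-1/r}$. Let $L$ be their span, let $a\in\Z^r$ be a primitive vector
orthogonal to $L$, and let $q$ be the index of $L$ in $L'=a^\perp\cap\Z^r$. The
covolume of $L'$ is the Euclidean length of $a$, so
\begin{equation}\label{degree}
q|a|\le Cn^{1-1/r}.
\end{equation}
The character $b\mapsto\xi^b$ of $L'$ takes values in $\mu_q$. Since $L'$ is a
direct summand of $\Z^r$, it extends to a character given by a point
$\eta\in\mu_q^r$. Then $\xi=\eta\omega^a$ for some $\omega$ with
$\omega^{qn}=1$.

Put $K=k(\mu_q)$. Let $P_1,Q_1\in\mathcal O_K[z]$ be obtained from
$P(\eta z^a)$ and $Q(\eta z^a)$ by multiplying by powers of $z$, so that each
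is either zero or has nonzero constant term. Their degrees are at most an
integer $\Delta$ with $1\le\Delta\le C|a|$. Under every embedding of $K$, the
sum of the absolute values of their coefficients is at most $C$. They do not
both vanish at $\omega$. Let $\Phi\in K[z]$ be their monic greatest common
divisor, so that $\Phi(\omega)\ne0$.

\subsubsection*{The common factor}
Let $z$ be a root of $\Phi$; it is nonzero. Theorem \ref{BMZthm} gives $b$ with
$0<|b|\le B$ and $\eta^bz^{\langle a,b\rangle}=1$. If $\langle a,b\rangle$ were
zero we would get $\xi^b=\eta^b=1$, contrary to $\delta(\xi)>B$. So $z$ is a
root of unity. Its degree is at most $\Delta[K:\Q]\le Cn$, hence its order is
at most $Cn^2$. The order of $\omega$ is also at most $Cn^2$, and
$z\ne\omega$. Thus $|z-\omega|\ge cn^{-4}$, and
\begin{equation}\label{phi}
|\Phi(\omega)|\ge\exp(-C\Delta\log n).
\end{equation}

\subsubsection*{A B\'ezout identity}
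We look for $U_1,U_2\in K[z]$ of degree at most $\Delta$ such that
$U_1P_1+U_2Q_1$ is monic of degree $\deg\Phi$. This linear system has a
solution by B\'ezout's identity, and every solution satisfies
$U_1P_1+U_2Q_1=\Phi$. Its matrix has $2\Delta+2$ columns, with entries in
$\mathcal O_K$. Each column has Euclidean norm at most $C$ under every
embedding. Its right-hand side is a standard basis vector.

By Cramer's rule, applied to a maximal nonsingular submatrix, there is a
solution whose nonzero coordinates are quotients of two determinants lying in
$\mathcal O_K$. By Hadamard's inequality, all conjugates of these determinants
have absolute value at most $C^\Delta$. The denominator is a nonzero algebraic
integer, so its absolute value is at least $C^{-\Delta[K:\Q]}$. Therefore
$|U_1(\omega)|+|U_2(\omega)|\le\exp(Cq\Delta)$, and
$$|\Phi(\omega)|\le\exp(Cq\Delta)\,\max(|P(\xi)|,|Q(\xi)|).$$
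Combined with \eqref{degree} and \eqref{phi}, this proves the proposition.
\qed

\end{document}
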